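\documentclass{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bsc}{{\rm bsc}}
\newcommand{\bec}{{\rm bec}}
\newcommand{\psc}{{\rm psc}}
\newcommand{\Rc}{{\cal R}}
\newcommand{\Pc}{{\cal P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Extremes of R\'enyi Information Combining\\ with Quantum Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two independent bits, each with its own quantum side information, are added modulo two. For the orders $4$ and $5$, we find all the values that the sandwiched R\'enyi conditional entropy of the sum can take, given the entropies $H_1$ and $H_2$ of the two bits. The minimum is reached by binary symmetric channels if $H_1+H_2\leq 1$ and by pure-state channels otherwise; the maximum is reached by erasure channels. This proves the conjectures of Hirche, Guan and Tomamichel at these two orders, for all entropies and in every finite dimension. The same argument gives the extremes of Gallager's function at a variable node. The conjectures for general orders, including the von Neumann case, are not settled here.
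\end{abstract}

\section{Introduction}

The analysis of iterative decoding and of channel polarization requires bounds on the uncertainty about a sum of bits in terms of the uncertainty about each summand. With classical side information, the best such bounds are known \cite{wz,land,ssz}. For given conditional entropies of two independent bits, the conditional entropy of their sum is smallest when both are observed through a binary symmetric channel (BSC), a fact known as Mrs.\ Gerber's lemma, and largest when both are observed through a binary erasure channel (BEC). Hirche \cite{hirche} obtained the corresponding bounds for R\'enyi entropies. The proofs condition on the value of the side information, a step that is not available when the side information is quantum.

The answer itself also changes. Hirche and Reeb \cite{hr} observed that channel duality \cite{renes} forces the classical lower bound to fail. They conjectured that the optimal lower bound has two branches, attained by the BSC at low entropies and by the pure-state channel (PSC) at high entropies, and that the BEC still gives the upper bound. Hirche, Guan and Tomamichel \cite[Sec.\ V-B]{hgt} extended both conjectures to the sandwiched R\'enyi conditional entropy of every order $\alpha>0$, with the inequalities reversed for $2<\alpha<3$. They proved the case $\alpha=2$, where the upper and lower bounds coincide. To our knowledge, the two-branch bound has not been established for all pairs of entropies at any order where the bounds differ.

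We now define the quantities involved. A \emph{source} is a bit $X$ together with a finite-dimensional quantum system $B$. It is described by matrices $\omega_0,\omega_1\geq 0$, where $\Tr\omega_x$ is the probability that $X=x$ and $\omega_x/\Tr\omega_x$ is the state of $B$ given $X=x$. A channel with output states $\sigma_0,\sigma_1$ is identified with the source $\omega_x=\frac12\sigma_x$, but general sources need not be uniform or symmetric. With $\omega=\omega_0+\omega_1$, the sandwiched conditional entropy \cite{mdsft,wwy} is
\begin{equation}
\widetilde H^\downarrow_\alpha(X|B)\triangleq\frac{1}{1-\alpha}\log\sum_{x}\Tr\Bigl(\omega^{\frac{1-\alpha}{2\alpha}}\,\omega_x\,\omega^{\frac{1-\alpha}{2\alpha}}\Bigr)^{\alpha}.
\label{eq:def}
\end{equation}
Powers of $\omega$ are taken on its support, and logarithms are binary. For two independent sources we write
\begin{equation}
H_i\triangleq\widetilde H^\downarrow_\alpha(X_i|B_i),\quad
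H_\oplus\triangleq\widetilde H^\downarrow_\alpha(X_1\oplus X_2|B_1B_2).
\end{equation}

In this paper we determine the set of triples $(H_1,H_2,H_\oplus)$ for $\alpha=4$ and $\alpha=5$, and find it to be the one conjectured in \cite{hgt}. These are the first two integer orders above one at which the conjectured bounds differ. At these orders a source of any dimension and of given entropy can be summarized by a point in the plane. A trace inequality and its dual confine that point to a quadrilateral, and the bounds follow by checking the vertices.

\section{Feasible Triples of Conditional Entropies}
\label{sec:main}

Let $h_\alpha(p)\triangleq\frac{1}{1-\alpha}\log\bigl(p^\alpha+(1-p)^\alpha\bigr)$, let $h_\alpha^{-1}$ be its inverse with values in $[0,\frac12]$, and let $p*p'\triangleq p(1-p')+p'(1-p)$. It is convenient to replace each entropy $H$ by
\begin{equation}
Q\triangleq K^{1-H},\qquad K\triangleq 2^{\alpha-1},
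\label{eq:Q}
\end{equation}
and subscripts and superscripts carry over from $H$ to $Q$. The PSC has output vectors $\sqrt{\lambda}\,|0\rangle\pm\sqrt{1-\lambda}\,|1\rangle$, with $\lambda\in[\frac12,1]$. The values of $H_\oplus$ for two BSCs, two PSCs and two BECs are, respectively,
\begin{align}
H^\bsc(H_1,H_2)&\triangleq h_\alpha\bigl(h_\alpha^{-1}(H_1)*h_\alpha^{-1}(H_2)\bigr),\label{eq:bsc}\\
H^\psc(H_1,H_2)&\triangleq H_1+H_2-1\notag\\
&\qquad+H^\bsc(1-H_1,1-H_2),\label{eq:psc}\\
H^\bec(H_1,H_2)&\triangleq 1-\frac{\log Q^\bec}{\alpha-1},\label{eq:bec}
\end{align}
where
\begin{equation}
Q^\bec\triangleq 1+\frac{(Q_1-1)(Q_2-1)}{K-1}.
\end{equation}
These formulas are recovered in the proof below. The conjectured lower bound is
\begin{equation}
H^{\min}(H_1,H_2)\triangleq
\begin{cases}
H^\bsc(H_1,H_2), & H_1+H_2\leq 1,\\
H^\psc(H_1,H_2), & H_1+H_2\geq 1.
\end{cases}
\end{equation}

\begin{theorem}
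\label{th:main}
Let $\alpha\in\{4,5\}$. Any two independent sources satisfy
\begin{enumerate}
\item the lower bound
\begin{equation}
H_\oplus\geq H^{\min}(H_1,H_2),
\label{eq:lower}
\end{equation}
with equality for two BSCs if $H_1+H_2\leq1$ and for two PSCs if $H_1+H_2\geq 1$;
\item the upper bound
\begin{equation}
H_\oplus\leq H^\bec(H_1,H_2),
\label{eq:upper}
\end{equation}
with equality for two BECs.
\end{enumerate}
Moreover, every triple with $H_1,H_2\in[0,1]$ that satisfies \eqref{eq:lower} and \eqref{eq:upper} is produced by two channels with uniform inputs and output dimension at most five.
\end{theorem}

\subsection{Proof of Theorem \ref{th:main}}

We call a pair $(a,d)$ of Hermitian matrices \emph{admissible} if $a\pm d\geq0$ and $\Tr a^\alpha=1$. Each source gives an admissible pair,
\begin{equation}
a=\omega^{\frac1\alpha},\qquad
d=\omega^{\frac{1-\alpha}{2\alpha}}(\omega_0-\omega_1)\,\omega^{\frac{1-\alpha}{2\alpha}},
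\end{equation}
and \eqref{eq:def} and \eqref{eq:Q} become
\begin{equation}
Q=\tfrac12\Tr(a+d)^\alpha+\tfrac12\Tr(a-d)^\alpha.
\label{eq:Qpair}
\end{equation}
For the bit $X_1\oplus X_2$, both $\omega_0+\omega_1$ and $\omega_0-\omega_1$ are the tensor products of the corresponding matrices of the two sources. Its pair is therefore $(a_1\otimes a_2,d_1\otimes d_2)$. We prove the bounds for arbitrary admissible pairs, taking \eqref{eq:Qpair} as the definition of $Q$.

\begin{table}[t]
\caption{Constants and functions used in the proof}
\label{tab:const}
\centering
\begin{tabular}{lcc}
\toprule
 & $\alpha=4$ & $\alpha=5$\\
\midrule
$K$ & $8$ & $16$\\[2pt]
$(c_u,c_w,c_t)$ & $(4,2,1)$ & $(5,5,5)$\\[2pt]
$\nu$ & $\sqrt2$ & $1$\\[2pt]
$\theta$ & $\sqrt2/3$ & $1/2$\\[2pt]
$L$ & $6/7$ & $10/3$\\[2pt]
$\beta(m)$ & $1+6m+m^2$ & $1+10m+5m^2$\\[4pt]
$\gamma(m)$ & $\dfrac{7\sqrt2\,m}{3(3+m)}$ & $\dfrac{3m}{2(1+m)}$\\
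\bottomrule
\end{tabular}
\end{table}

When \eqref{eq:Qpair} is expanded, the words with an odd number of letters $d$ cancel. By cyclicity, each remaining word other than $a^\alpha$ has one of the three traces
\begin{equation}
u\triangleq\Tr a^{\alpha-2}d^2,\quad
w\triangleq\Tr a^{\alpha-3}dad,\quad
t\triangleq\Tr a^{\alpha-4}d^4.
\end{equation}
These traces are multiplicative under tensor products. With the multiplicities in Table~\ref{tab:const}, we obtain
\begin{align}
Q&=1+c_uu+c_ww+c_tt,\label{eq:Quwt}\\
Q_\oplus&=1+c_uu_1u_2+c_ww_1w_2+c_tt_1t_2.\label{eq:Qsum}
\end{align}
We attach to an admissible pair the coordinates
\begin{equation}
\xi\triangleq\frac{\nu\,(u-w)}{\sqrt Q},\qquad
\eta\triangleq\frac{w-t}{\sqrt Q}.
\end{equation}
For weights $c_j$ with sum $c$, we have the identity
\begin{align}
c\sum_jc_jf_jf'_j&=\sum_jc_jf_j\sum_kc_kf'_k\notag\\
&\quad+\sum_{j<k}c_jc_k(f_j-f_k)(f'_j-f'_k).
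\end{align}
Since $c_u+c_w+c_t=K-1$, it turns \eqref{eq:Qsum} into
\begin{equation}
Q_\oplus=Q^\bec+L\sqrt{Q_1Q_2}\;\Gamma,
\label{eq:master}
\end{equation}
where
\begin{equation}
\Gamma\triangleq\xi_1\xi_2+\eta_1\eta_2+\theta\,(\xi_1\eta_2+\eta_1\xi_2).
\label{eq:Gamma}
\end{equation}
It thus suffices to find the extremes of $\Gamma$ for fixed $Q_1$ and $Q_2$.

We next write the duality of \cite{renes} and \cite[Lemma V.2]{hgt} in terms of pairs, and compute its effect on the coordinates. Let $a_\pm\triangleq a\pm d$ and $N\triangleq(2Q)^{-1/\alpha}$. The \emph{dual} of $(a,d)$ is
\begin{equation}
\hat a\triangleq N\begin{pmatrix}a_+&0\\0&a_-\end{pmatrix},\quad
\hat d\triangleq N\begin{pmatrix}0&a_+^{1/2}a_-^{1/2}\\a_-^{1/2}a_+^{1/2}&0\end{pmatrix}.
\end{equation}
We have $\Tr\hat a^\alpha=1$ and $\hat a\pm\hat d=NV_\pm^\dagger V_\pm$, where $V_\pm$ is the block row $(a_+^{1/2},\pm a_-^{1/2})$. Hence the dual is admissible. Since $V_\pm V_\pm^\dagger=2a$, it also follows that
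\begin{equation}
\hat Q=(2N)^\alpha=K/Q.
\end{equation}
Multiplying out the blocks gives
\begin{align}
2Q\hat u&=\Tr a_+^{\alpha-1}a_-+\Tr a_-^{\alpha-1}a_+,\\
2Q\hat w&=\Tr a_+^{\alpha-2}a_-^2+\Tr a_-^{\alpha-2}a_+^2,\\
2Q\hat t&=\Tr a_+^{\alpha-3}a_-a_+a_-+\Tr a_-^{\alpha-3}a_+a_-a_+.
\end{align}
The words that are odd in $d$ cancel again, and we are left with
\begin{equation}
\begin{array}{c|cc}
 &\alpha=4&\alpha=5\\ \hline
Q\hat u&1-t&1+u+w-3t\\
Q\hat w&1-2w+t&1+u-3w+t\\
Q\hat t&1-4u+2w+t&1-3u+w+t.
\end{array}
\end{equation}
Subtracting consecutive rows shows that, for both orders, duality exchanges the coordinates:
\begin{equation}
(\hat\xi,\hat\eta)=(\eta,\xi).
\label{eq:swap}
\end{equation}

Let $\lambda_j\geq0$ be the eigenvalues of $a$. In an eigenbasis of $a$,
\begin{equation}
u-w=\frac12\sum_{j,k}|d_{jk}|^2\bigl(\lambda_j^{\alpha-3}-\lambda_k^{\alpha-3}\bigr)(\lambda_j-\lambda_k)\geq0.
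\end{equation}
Thus $\xi\geq0$, and \eqref{eq:swap} gives $\eta\geq0$. Consequently $\Gamma\geq0$, which proves \eqref{eq:upper}. As $u\geq w\geq t\geq0$, we also have $Q\geq1$, and by duality $Q\leq K$.

We now locate the three extremal channels. For $Q\in[1,K]$, let $m=m(Q)\in[0,1]$ be the solution of $\beta(m)=Q$, and define
\begin{equation}
b(Q)\triangleq\frac{m(1-m)}{\sqrt Q}.
\end{equation}
\begin{itemize}
\item The BEC with erasure probability $\varepsilon$ has $u=w=t=1-\varepsilon$. Its coordinates are $(0,0)$, so two BECs attain \eqref{eq:upper}.
\item The BSC with crossover probability $p$ has $u=w=m$ and $t=m^2$, where $m=(1-2p)^2$. Its coordinates are $(0,b(Q))$. Two BSCs have $Q_\oplus=\beta(m_1m_2)$, which is \eqref{eq:bsc}.
\item The PSC has $a=\diag\bigl(\lambda^{1/\alpha},(1-\lambda)^{1/\alpha}\bigr)$, and $d$ is off-diagonal with entries $\sqrt{\det a}$. This is the dual of the scalar pair $(1,\mu)$ with $\frac{1-\mu}{1+\mu}=\bigl(\frac{1-\lambda}{\lambda}\bigr)^{1/\alpha}$, and that scalar pair has the traces of a BSC with $m=\mu^2$. Hence the coordinates of the PSC are $(b(K/Q),0)$.
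\end{itemize}
Each of the three families covers all $Q\in[1,K]$. If both pairs are replaced by their duals, then $\Gamma$ is unchanged, while $Q^\bec$ and $\sqrt{Q_1Q_2}$ are both multiplied by $K/(Q_1Q_2)$. By \eqref{eq:master}, so is $Q_\oplus$. In other words, dualizing both pairs maps
\begin{equation}
(H_1,H_2,H_\oplus)\mapsto(1-H_1,\,1-H_2,\,H_\oplus+1-H_1-H_2).
\label{eq:dualtriple}
\end{equation}
This gives \eqref{eq:psc} for two PSCs, and it shows that the two branches of \eqref{eq:lower} are equivalent. It remains to prove that
\begin{equation}
\Gamma\leq b(Q_1)\,b(Q_2)\qquad\text{whenever } Q_1Q_2\geq K.
\label{eq:goal}
\end{equation}

The first of two lemmas, proved in Appendix~\ref{app:trace}, says how much of the coordinate $\eta$ is lost when $a$ and $d$ fail to commute.

\begin{lemma}
\label{lem:trace}
Every admissible pair satisfies
\begin{equation}
\bigl(\theta+\gamma(m)\bigr)\,\xi+\eta\leq b(Q),\qquad m=m(Q).
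\end{equation}
\end{lemma}

The second, proved in Appendix~\ref{app:ratio}, compares the BSC and the PSC of equal entropy.

\begin{lemma}
\label{lem:ratio}
The ratio $r(Q)\triangleq b(Q)/b(K/Q)$ is strictly increasing on $(1,K)$ and satisfies
\begin{equation}
\theta\leq r(Q)\leq\theta+2\gamma(m),\qquad m=m(Q).
\end{equation}
\end{lemma}

If $Q_i\in\{1,K\}$ for some $i$, then $b(Q_i)=0$. Lemma~\ref{lem:trace} forces $\xi_i=\eta_i=0$, and \eqref{eq:goal} holds. We therefore consider pairs with $1<Q<K$, and write $b=b(Q)$ and $r=r(Q)$. Note that $r(K/Q)=1/r$, so that $\theta\leq r\leq1/\theta$. Applying the two lemmas to a pair, and then to its dual, we get
\begin{equation}
\frac{\theta+r}{2}\,\xi+\eta\leq b,\qquad
\xi+\frac{\theta+1/r}{2}\,\eta\leq\frac br.
\end{equation}
Equivalently, the point $(x,y)=(\xi/b,\eta/b)$ belongs to the set $\Rc(r)$ defined by
\begin{equation}
x,y\geq0,\quad\frac{\theta+r}{2}\,x+y\leq1,\quad rx+\frac{1+\theta r}{2}\,y\leq1.
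\end{equation}
The set $\Rc(r)$ shrinks as $r$ grows.

Take two pairs with $Q_1Q_2\geq K$, and let $r=r(Q_1)$. By Lemma~\ref{lem:ratio}, $r(Q_2)\geq r(K/Q_1)=1/r$. Hence $(x_1,y_1)\in\Rc(r)$ and $(x_2,y_2)\in\Rc(1/r)$. Put $A\triangleq\theta/r$ and $C\triangleq\theta r$, which lie in $(0,1]$ and have product $\theta^2<1$. The two points
\begin{equation}
(p,q)\triangleq(rx_1,\,y_1),\qquad(p',q')\triangleq(y_2,\,x_2/r)
\end{equation}
then lie in the same polygon $\Pc$, given by
\begin{equation}
p,q\geq0,\quad\frac{1+A}{2}\,p+q\leq1,\quad p+\frac{1+C}{2}\,q\leq1.
\end{equation}
In these variables,
\begin{equation}
\frac{\Gamma}{b(Q_1)\,b(Q_2)}=pq'+qp'+A\,pp'+C\,qq'.
\label{eq:form}
\end{equation}
This symmetric bilinear form attains its maximum over $\Pc\times\Pc$ at a pair of vertices. The vertices of $\Pc$ are among $(0,0)$, $(1,0)$, $(0,1)$ and
\begin{equation}
M\triangleq\frac{\bigl(2(1-C),\,2(1-A)\bigr)}{3-A-C-AC}.
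\end{equation}
At $(p,q)=(0,0)$ the form vanishes. At $(1,0)$ it equals $Ap'+q'$, and at $(0,1)$ it equals $p'+Cq'$. Both are at most $1$ on $\Pc$, because $A\leq\frac{1+A}2$ and $C\leq\frac{1+C}2$. By symmetry, only the case in which both points equal $M$ is left. There the form equals
\begin{align}
&\frac{8(1-A)(1-C)+4A(1-C)^2+4C(1-A)^2}{(3-A-C-AC)^2}\notag\\
&\qquad\qquad=1-\frac{(1-A)^2(1-C)^2}{(3-A-C-AC)^2}\leq1.
\end{align}
This proves \eqref{eq:goal}, and with it \eqref{eq:lower}.

Finally, fix $H_1,H_2\in[0,1]$. For each $i$, consider the channel that acts with probability $\tau$ as the BSC of entropy $H_i$ and otherwise as the BEC of entropy $H_i$, the two output spaces being orthogonal. If $H_1+H_2>1$, use the PSC in place of the BSC. The output dimension is five. The traces $u,w,t$ are affine in $\tau$, so $H_i$ does not depend on $\tau$, while $H_\oplus$ moves continuously from $H^\bec$ to $H^{\min}$ as $\tau$ goes from $0$ to $1$. Every intermediate value is therefore attained.

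\subsection{Applications}
\label{sec:applications}

Theorem~\ref{th:main} concerns a check node. Because its proof covers all admissible pairs, it also gives the extremes at a variable node, in terms of Gallager's function. For a channel $W$ with output states $W(0)$ and $W(1)$ and uniform input, this function is \cite{holevo}
\begin{equation}
E_0(\rho,W)\triangleq-\log\Tr\biggl(\frac{W(0)^{\frac1{1+\rho}}+W(1)^{\frac1{1+\rho}}}{2}\biggr)^{1+\rho}.
\end{equation}
Given channels $W_1$ and $W_2$, let $W^+$ be the better channel of Ar\i kan's transform \cite{arikan},
\begin{equation}
W^+(x)\triangleq\frac12\sum_{z}|z\rangle\langle z|\otimes W_1(z\oplus x)\otimes W_2(x).
\end{equation}

\begin{theorem}
\label{th:gallager}
Let $\rho\in\{3,4\}$ and $\alpha=1+\rho$. For any two binary-input classical-quantum channels, put $E_i\triangleq E_0(\rho,W_i)$ and $\bar H_i\triangleq1-E_i/\rho$. Then
\begin{align}
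E_0(\rho,W^+)&\geq E_1+E_2-\rho+\rho\,H^{\min}(\bar H_1,\bar H_2),\\
E_0(\rho,W^+)&\leq E_1+E_2-\rho+\rho\,H^{\bec}(\bar H_1,\bar H_2).
\end{align}
The lower bound is attained by two BSCs if $E_1+E_2\geq\rho$ and by two PSCs if $E_1+E_2\leq\rho$. The upper bound is attained by two BECs.
\end{theorem}

\begin{IEEEproof}
Define $(a_i,d_i)$ by $a_i+(-1)^xd_i=2^{E_i/\alpha}\,W_i(x)^{1/\alpha}$ for $x=0,1$. This pair is admissible and has $Q_i=2^{E_i}=K^{1-\bar H_i}$. Evaluating the two blocks $z=0,1$ of $W^+$ gives
\begin{equation}
2^{-E_0(\rho,W^+)}=2^{-E_1-E_2}\,Q_\oplus,
\end{equation}
and the bounds on $Q_\oplus$ proved above apply. If $W_i$ is a BSC, a PSC or a BEC, then $(a_i,d_i)$ is the pair of a channel of the same kind, which gives the equality cases.
\end{IEEEproof}

\paragraph*{Classical and quantum side information}
Let $0<H_1,H_2<1$. By \eqref{eq:master}, the inequality $H^\psc<H^\bsc$ is equivalent to $r(Q_1)r(Q_2)<1$, and by Lemma~\ref{lem:ratio} this is equivalent to $H_1+H_2>1$. Thus, at orders $4$ and $5$, the classical lower bound of \cite{hirche} survives quantum side information exactly when $H_1+H_2\leq1$. On the line $H_1+H_2=1$, two BSCs and two PSCs are both optimal.

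\paragraph*{Polarization}
Setting $H_1=H_2$ in Theorem~\ref{th:main} gives the least and the greatest increase of entropy that the worse channel of one polarization step can show. For instance, if $\alpha=4$ and $H_1=H_2=\frac12$, then $H_\oplus$ ranges from about $0.8005$ to about $0.8123$.

\paragraph*{Other orders}
For $\alpha=3$, the expansion of \eqref{eq:Qpair} is $Q=1+3\Tr ad^2$. It follows at once that $Q_\oplus=Q^\bec$ for all sources, which is the identity anticipated in \cite[Sec.\ V-A]{hgt}. Integer orders $\alpha\geq6$ involve more than three traces, and for non-integer orders there is no finite expansion. The present proof does not cover these orders, nor the original conjecture of \cite{hr} for the von Neumann entropy.

\paragraph*{Connection with Hirche, Guan and Tomamichel \cite{hgt}, and Alsan \cite{alsan}}
The symmetry \eqref{eq:dualtriple} and the passage from check nodes to variable nodes are due to \cite{hgt}, where they are derived from a R\'enyi chain rule and from the duality of \cite{renes}. They relate the two branches of the conjecture to each other but do not bound either one. The bound is supplied here by Lemmas~\ref{lem:trace} and~\ref{lem:ratio}. For classical channels, Alsan \cite{alsan} showed that the BSC and the BEC are extremal for Gallager's function under Ar\i kan's transform. Theorem~\ref{th:gallager} is the counterpart of that result for the better channel, with quantum outputs and $\rho\in\{3,4\}$.

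\appendices

\section{Proof of Lemma \ref{lem:trace}}
\label{app:trace}

Write $\delta\triangleq u-w$ and $\epsilon\triangleq w-t$, and let $\|\cdot\|$ be the Hilbert--Schmidt norm. For each order we bound $t$ from below and then linearize the bound at the BSC.

Let first $\alpha=5$. The Cauchy--Schwarz inequality gives
\begin{equation}
u=\Tr\bigl(a^{5/2}\cdot a^{1/2}d^2\bigr)\leq\|a^{5/2}\|\,\|a^{1/2}d^2\|=\sqrt t.
\end{equation}
By \eqref{eq:Quwt} and the definition of $m$,
\begin{equation}
10m+5m^2=10u-5\delta+5t\leq10\sqrt t-5\delta+5t.
\end{equation}
We multiply by $m$ and use $2m\sqrt t\leq t+m^2$ to obtain
\begin{equation}
(1+m)(t-m^2)\geq m\delta.
\label{eq:lin5}
\end{equation}
On the other hand, $Q-1$ equals both $15t+5\delta+10\epsilon$ and $15m^2+10m(1-m)$. Using this to eliminate $t$ from \eqref{eq:lin5}, we get
\begin{equation}
\Bigl(\frac12+\frac{3m}{2(1+m)}\Bigr)\delta+\epsilon\leq m(1-m).
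\end{equation}
Division by $\sqrt Q$ gives the lemma for $\alpha=5$.

For $\alpha=4$ we need more than the Cauchy--Schwarz inequality. We claim that, for every $a\geq0$ and every Hermitian $d$,
\begin{equation}
\Tr(a^2-d^2)^2\geq\frac23\bigl(\Tr a^2d^2-\Tr adad\bigr).
\label{eq:key}
\end{equation}
Let $e\triangleq|d|$ and $g\triangleq a-e$. As in the proof of the Powers--St\o rmer inequality \cite{ps}, we split $g=g_+-g_-$ into its positive and negative parts. Put $P_\pm\triangleq\Tr g_\pm^2e^2=\|g_\pm d\|^2$. Since $e$ commutes with $d$, we have $[a,d]=[g,d]$, and hence
\begin{align}
\Tr a^2d^2-\Tr adad&=\tfrac12\|[g,d]\|^2\notag\\
&=P_++P_--\Tr gdgd\notag\\
&\leq P_++P_-+2\Tr g_+dg_-d\notag\\
&\leq P_++P_-+2\sqrt{P_+P_-}\notag\\
&\leq3P_++\tfrac32P_-.
\label{eq:comm}
\end{align}
The first inequality drops the non-negative terms $\Tr g_\pm dg_\pm d$, the second is the Cauchy--Schwarz inequality, and the third uses $2\sqrt{P_+P_-}\leq2P_++\frac12P_-$. Next, $a^2-d^2=ag+ge$, so that
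\begin{align}
\Tr(a^2-d^2)^2&=\Tr g^2a^2+\Tr g^2e^2+2\Tr a\,geg\notag\\
&\geq\Tr g_+^2a^2+P_++P_-,
\end{align}
where we used $a\geq0$ and $geg\geq0$. Substituting $a=e+g$ gives
\begin{equation}
\Tr g_+^2a^2=P_++2\Tr g_+^3e+\Tr g_+^4\geq P_+.
\end{equation}
Therefore $\Tr(a^2-d^2)^2\geq2P_++P_-$, which together with \eqref{eq:comm} proves \eqref{eq:key}.

Now let $(a,d)$ be admissible. We apply \eqref{eq:key} to $\sqrt\kappa\,a$ and $d$, with $\kappa\triangleq u+\delta/3\geq0$. This gives $\kappa^2-2\kappa u+t\geq\frac23\kappa\delta$, that is,
\begin{equation}
\sqrt t\geq u+\frac\delta3.
\end{equation}
By \eqref{eq:Quwt},
\begin{equation}
6m+m^2=6u-2\delta+t\leq6\sqrt t-4\delta+t.
\end{equation}
Multiplying by $m$ and using $2m\sqrt t\leq t+m^2$ as before, we obtain
\begin{equation}
(3+m)(t-m^2)\geq4m\delta.
\end{equation}
Here $Q-1$ equals both $7t+4\delta+6\epsilon$ and $7m^2+6m(1-m)$. Eliminating $t$ yields
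\begin{equation}
\Bigl(\frac23+\frac{14m}{3(3+m)}\Bigr)\delta+\epsilon\leq m(1-m).
\end{equation}
Since $\delta=\xi\sqrt{Q/2}$ and $\epsilon=\eta\sqrt Q$, this is the lemma for $\alpha=4$.

\section{Proof of Lemma \ref{lem:ratio}}
\label{app:ratio}

For $\alpha=4$ we have $Q-1=m(6+m)$, $K-Q=(1-m)(7+m)$ and $(3+m)^2=Q+8$. We define
\begin{equation}
S(Q)\triangleq(6+m)(7+m)=Q+20+7\sqrt{Q+8}.
\end{equation}
For $\alpha=5$ we have $Q-1=5m(2+m)$, $K-Q=5(1-m)(3+m)$ and $5(1+m)^2=Q+4$. We define
\begin{equation}
S(Q)\triangleq25(2+m)(3+m)=5Q+70+15\sqrt{5Q+20}.
\end{equation}
In both cases,
\begin{equation}
b(Q)=\frac{(Q-1)(K-Q)}{Q}\cdot\frac1{T(Q)},\quad T(Q)\triangleq\frac{S(Q)}{\sqrt Q}.
\end{equation}
The first factor is invariant under $Q\mapsto K/Q$. Hence
\begin{equation}
r(Q)=\frac{T(K/Q)}{T(Q)}=\frac{Q\,S(K/Q)}{\sqrt K\,S(Q)},
\label{eq:rS}
\end{equation}
which also defines $r$ continuously at the endpoints.

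The function $T$ is strictly decreasing on $[1,K]$. For $\alpha=4$ this is clear from
\begin{equation}
T(Q)=\Bigl(\sqrt Q+\frac{20}{\sqrt Q}\Bigr)+7\sqrt{1+\frac8Q},
\end{equation}
as both terms decrease for $Q\leq20$. For $\alpha=5$ it follows from
\begin{equation}
\frac25\,Q^{3/2}\,T'(Q)=Q-14-\frac{60}{\sqrt{5Q+20}}\leq-4,
\end{equation}
valid for $Q\leq16$. Thus $r$ is strictly increasing. We complete the proof by showing that $r(1)=\theta$ and $r\leq\theta+2\gamma(m)$.

For $\alpha=4$, \eqref{eq:rS} reads
\begin{equation}
r(Q)=\frac{8+20Q+7\sqrt{8Q(Q+1)}}{2\sqrt2\,(6+m)(7+m)},
\end{equation}
so $r(1)=\sqrt2/3$. On $[1,8]$ we have $(Q+1)(Q+8)\leq18Q$, and therefore $\sqrt{8Q(Q+1)}\leq12Q/(3+m)$. Together with the polynomial identity
\begin{equation}
(8+20Q)(3+m)+84Q=4(1+5m)(6+m)(7+m),
\end{equation}
this gives
\begin{equation}
r(Q)\leq\frac{\sqrt2\,(1+5m)}{3+m}=\theta+2\gamma(m).
\end{equation}

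For $\alpha=5$, let $s\triangleq1+m\in[1,2]$, so that $Q=5s^2-4$. Then \eqref{eq:rS} reads
\begin{equation}
r(Q)=\frac{7s^2-4+3s\sqrt Q}{2(s+1)(s+2)},
\end{equation}
so $r(1)=1/2$. Since $Q-s^4=(s^2-1)(4-s^2)\geq0$, we have $s\sqrt Q\leq Q/s$. The numerator is thus at most
\begin{equation}
7s^2-4+\frac{3Q}{s}=\frac{(7s-6)(s+1)(s+2)}{s},
\end{equation}
and we conclude that
\begin{equation}
r(Q)\leq\frac{7s-6}{2s}=\frac{1+7m}{2(1+m)}=\theta+2\gamma(m).
\end{equation}

\end{document}
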